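\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\hE}{\hat{\mathbf{E}}}
\newcommand{\EG}{\mathbb{E}_G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\textbf{The Optimal Rate in the Invariance Principle under Sublinear Expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In its functional form, Peng's Central Limit Theorem states:

\textit{The polygonal line $W_n$ through the normalized partial sums of centered i.i.d.\ random vectors under a sublinear expectation $\hE$ converges in law to a $G$-Brownian motion $B$.}

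For Lipschitz functionals of the whole path, the best rate we know of is Dolinsky's $n^{-1/8}$. We determine the optimal exponent:

\textit{If the summands are nondegenerate and have a moment of order $p\ge3$, then in every dimension
\[
\sup_{|F|_{Lip}\le1}\big|\hE[F(W_n)]-\EG[F(B)]\big|\le C\,n^{-\min\{\frac12-\frac1p,\,\frac25\}}(\log n)^3 .
\]
The exponent cannot be improved for any $p$. In dimension one, even for bounded summands, the left side is at least $c\,n^{-2/5}/\log n$ as soon as the variance is uncertain and some law of extremal variance has nonzero third moment.}

In particular, the Koml\'os--Major--Tusn\'ady rate fails under variance uncertainty.
\end{abstract}

\textbf{MSC-classification}: 60F17; 60G65; 93E20

\section{Introduction}

Donsker's theorem allows one to replace a random walk by Brownian motion when computing maxima, averages and other quantities that depend on a whole trajectory. The cost of this replacement is well understood. For real i.i.d.\ summands with an exponential moment, the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} shows that it is $O(\log n/\sqrt n)$ for Lipschitz functionals. Up to the logarithm, the path is approximated as accurately as its endpoint.

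Peng's theory of sublinear expectations \cite{P08,P19} treats summands whose law is only known to belong to a set $\Theta$, and may change within this set according to the past. The limit of the sums is then $G$-normal, and the limit of the paths is a $G$-Brownian motion. Write $S_k=X_1+\cdots+X_k$, and let $W_n\in C([0,1];\R^d)$ be the polygonal line with $W_n(k/n)=S_k/\sqrt n$. The following result is due, in various forms, to Peng \cite{P10}, Dolinsky, Nutz and Soner \cite{DNS} and Zhang \cite{Z15,Z19}.

\begin{theorem}
Let $(X_i)_{i\ge1}$ be i.i.d.\ under a sublinear expectation $\hE$, with $\hE[e\cdot X_1]=0$ for all $e\in\R^d$ and $\hE[|X_1|^3]<\infty$. Then $\hE[F(W_n)]\to\EG[F(B)]$ for every bounded Lipschitz functional $F$, where $B$ is a $G$-Brownian motion and $G(A)=\frac12\hE[X_1^\top AX_1]$.
\end{theorem}

For functions of the endpoint $W_n(1)$, Song \cite{S20} obtained the rate $n^{-\alpha/2}$ by a nonlinear Stein method, $\alpha$ being a H\"older exponent for the $G$-heat equation. Further bounds are in \cite{FPSS,K20,HL}. Recently Song \cite{S26} reached $(1+\log n)/\sqrt n$ in dimension one. So for the endpoint the classical rate survives, up to a logarithm.

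The $G$-expectation, however, lives on path space, and so do many of the claims that it is used to price. There the relevant quantity is
\[
\Delta_n=\sup_F\big|\hE[F(W_n)]-\EG[F(B)]\big|,
\]
where $F$ runs over the bounded functionals that are $1$-Lipschitz for the uniform norm. Dolinsky \cite{D12} proved the rate $n^{-1/8}$ for controlled random walks, by extending a coupling of Sakhanenko \cite{Sa}. We are not aware of a better published bound, or of any obstruction to the rate of \cite{KMT}.

We show that the true exponent is $2/5$. For $p\ge3$ put
\[
q=\min\{p,10\},\qquad \gamma=\frac12-\frac1q .
\]

\emph{If $X_1$ is centered, nondegenerate and has a moment of order $p$, then $\Delta_n\le Cn^{-\gamma}(\log n)^3$ in every dimension (Theorem \ref{upper}). If $d=1$, $p\ge4$, $\underline\sigma<\overline\sigma$, and $\Theta$ contains a law with variance $\underline\sigma^2$ or $\overline\sigma^2$ and nonzero third moment, then $\Delta_n\ge c\,n^{-2/5}/\log n$ for all large $n$ (Theorem \ref{lower}).}

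Here $[\underline\sigma^2,\overline\sigma^2]$ is the range of the variances. The lower bound applies, for example, to an asymmetric binomial tree with uncertain volatility. For $p<10$ the exponent $\gamma$ is optimal for the classical reason that one summand can be large.

The proof has three steps. It uses no regularity theory for the $G$-heat equation.

\textbf{Step 1.} We minimize the value function of one model over all pasts that lie in a tube around the path of the other. This leaves a Lipschitz function of one space variable, which satisfies the dynamic programming inequality inside the tube.

\textbf{Step 2.} We smooth this function by a nonlinear, order preserving operator, obtained by subtracting convex functions of the derivatives from a mollification. Jensen's inequality then yields a gain $\Gamma$ at each step of the walk. The rescaled derivatives satisfy $N_{i+1}^2\lesssim\Gamma N_i$, so that $N_3\lesssim\Gamma^{7/8}$. Most of the third order error is absorbed by the gain. At scale $\eps$ what remains is about $\eps^{-9}$ per step, and $\eps=n\eps^{-9}$ gives $\eps=n^{1/10}$.

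\textbf{Step 3.} For the lower bound, the walk uses short changes of volatility to write its own position into its path. Every nearby path carries the same message, so a continuous martingale which stays close to the walk has to announce that position in real time. The announcements define a supermartingale that detects the skewness of the walk.

The overall scheme, a telescoping comparison with a smooth function, is that of \cite{P08,S20}. Mollifying each value function to compare it with the other, and the enlargement in Step 1, follow Krylov's method \cite{K97,K20}. Gaining a derivative from a convex function of the lower derivatives is Bernstein's classical idea, and a related estimate underlies Evans's adjoint method \cite{E10}.

Three matters are left open: the exact power of $\log n$, the degenerate case (which \cite{D12} allows), and the optimal exponent when all extremal laws have zero third moment.

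Section 2 collects the basic notions and Section 3 constructs the smoothing operator. The upper bound is proved in Section 4 and the lower bound in Section 5. Section 6 treats non-identically distributed summands, mean uncertainty and the quadratic variation.

\section{Basic Notions of Sublinear Expectations}

We refer to \cite{P19,DHP} for the facts quoted in this section. Let $\mathcal H$ be a linear space of real functions on a set $\Omega$, stable under bounded Lipschitz functions of finitely many variables.

\begin{definition}
A sublinear expectation is a monotone, subadditive, positively homogeneous and constant preserving map $\hE:\mathcal H\to\R$, such that $\hE[\varphi_n(X)]\downarrow0$ whenever $X\in\mathcal H^d$ and the bounded Lipschitz functions $\varphi_n$ decrease to $0$.
\end{definition}

For $X\in\mathcal H^d$ there is a convex, weakly compact set $\Theta$ of probability measures on $\R^d$ such that $\hE[\varphi(X)]=\sup_{\mu\in\Theta}\mu[\varphi]$ for bounded Lipschitz $\varphi$. We say that $\Theta$ represents $X$, and we use the same formula to define the moments of $X$.

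\begin{definition}
A sequence $(X_i)$ is independent if for each $k$ and each bounded Lipschitz $\varphi$,
\[
\hE[\varphi(X_1,\dots,X_k)]=\hE\big[\hE[\varphi(x,X_k)]|_{x=(X_1,\dots,X_{k-1})}\big].
\]
It is i.i.d.\ if in addition one set $\Theta$ represents every $X_i$.
\end{definition}

Fix $p\ge3$, $\underline\sigma>0$ and $M_p<\infty$. Let $\mathscr M$ be the class of centered laws $\mu$ on $\R^d$ with $\Cov(\mu)\ge\underline\sigma^2I$ and $\mu[|y|^p]\le M_p$. Our hypothesis on $X_1$ is $\Theta\subset\mathscr M$, that is,
\begin{description}
\item[(H)] $\hE[e\cdot X_1]=0$ and $-\hE[-(e\cdot X_1)^2]\ge\underline\sigma^2|e|^2$ for all $e\in\R^d$, and $\hE[|X_1|^p]\le M_p$.
\end{description}
By uniform integrability, the convex set $\Sigma=\{\Cov(\mu):\mu\in\Theta\}$ is compact. Its support function is $2G$.

Write $x_{0:k}=(x_0,\dots,x_k)$, with the norm $\max_i|x_i|$. If $f$ is bounded and $1$-Lipschitz, independence gives $\hE[f(S_{0:n})]=V_0(0)$, where $V_n=f$ and
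\begin{equation}\label{DP}
V_{k-1}(x_{0:k-1})=\sup_{\mu\in\Theta}\int V_k(x_{0:k-1},x_{k-1}+y)\,\mu(dy).
\end{equation}
Every $V_k$ is $1$-Lipschitz. A \emph{strategy} chooses the law of each increment from $\Theta$, as a Borel function of the past with countably many values. Under any strategy $V_k(S_{0:k})$ is a supermartingale. Conversely, an almost maximizing $\mu$ in \eqref{DP} can be chosen constant on each cell of a fine countable partition. Hence
\begin{equation}\label{strat}
\hE[f(S_{0:n})]=\sup_{\text{strategies}}E[f(S_{0:n})].
\end{equation}

For the $G$-Brownian motion and Lipschitz $F$ we have \cite{DHP}
\begin{equation}\label{rep}
\EG[F(B,\langle B\rangle)]=\sup_aE\Big[F\Big(\int_0^\cdot a_t^{1/2}dw_t,\int_0^\cdot a_t\,dt\Big)\Big],
\end{equation}
where $w$ is a standard Brownian motion and $a$ runs over the progressively measurable processes with values in $\Sigma$. The increments of $(B,\langle B\rangle)$ over the intervals $[\frac{k-1}n,\frac kn]$ are i.i.d.\ under $\EG$. The vectors $\sqrt n(B_{k/n}-B_{(k-1)/n})$ are represented by the closed convex hull $\Theta_G$ of the laws of $\int_0^1a_t^{1/2}dw_t$. The set of covariances of $\Theta_G$ is again $\Sigma$, and $\Theta_G\subset\mathscr M$ once $M_p$ is enlarged. Finally, let $B^{(n)}$ be the polygonal line through the points $B_{k/n}$. By \eqref{rep} and the exponential martingale inequality,
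\begin{equation}\label{interp}
\EG\big[\|B-B^{(n)}\|_\infty\big]\le C\sqrt{\log n/n}.
\end{equation}

\section{Nonlinear Smoothing of Lipschitz Functions}

In Sections 3 and 4, constants depend only on $d,p,\underline\sigma,M_p$. We write $\ell=\log n$ and $P_\mu g(x)=\int g(x+y)\mu(dy)$, and in this section $n$ is large. Let $\rho$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, and set
\[
\rho_r=r^{-d}\rho(\cdot/r),\qquad A_rg=\rho_r*\rho_r*g .
\]
For every multi-index $\alpha$,
\begin{equation}\label{kernel}
|\partial^\alpha\rho_r|\le C_\alpha r^{-|\alpha|}\rho_r,\qquad \rho_r(x+y)\le e^{|y|/r}\rho_r(x).
\end{equation}
We first work at a single scale.

\begin{lemma}\label{one}
There is a constant $r_*$ such that for each $r\in[r_*,n]$ there is a map $\Psi_r$, defined on the Borel functions $h:\R^d\to[-1,1]$, with the following properties:
\begin{description}
\item[(i)] $0\le\Psi_rh\le C$;
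\item[(ii)] $|\Psi_rh-\Psi_rh'|\le A_r|h-h'|$;
\item[(iii)] if $\mu,\nu\in\mathscr M$ have the same covariance and $\theta\ge1$, then
\[
\theta\,|(P_\nu-P_\mu)A_rh|+\Psi_rP_\mu h-P_\nu\Psi_rh\le C\big(\theta r^{-q}+\ell^7\theta^8r^{-10}\big).
\]
\end{description}
\end{lemma}

\begin{proof}
Put $\eta=r^{-8}$, and define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(t)=1/(\eta+|t|)$. Set
\[
g_\alpha=r^{|\alpha|}\partial^\alpha(\rho_r*h),\qquad
\Psi_rh=\frac{c_0}{\ell}\,\rho_r*\sum_{|\alpha|\le3}\psi(g_\alpha).
\]
By \eqref{kernel}, $|g_\alpha|\le C_\alpha\,\rho_r*|h|\le C_\alpha$. On the range of these functions $\psi$ and $|\psi'|$ are at most $C\ell$, because $|\psi'(t)|=\log(1+|t|/\eta)$. Since $g_\alpha$ is linear in $h$, (i) and (ii) follow if $c_0$ is a small enough constant.

To prove (iii), fix a point $x_0$ and write $\langle g\rangle=(\rho_r*g)(x_0)$. By \eqref{kernel},
\begin{equation}\label{shift}
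\langle|g(\cdot+y)|\rangle\le e\,\langle|g|\rangle\qquad\text{for }|y|\le r.
\end{equation}
Define
\[
N_i=\sum_{|\alpha|=i}\langle|g_\alpha|\rangle,\qquad
\mathcal E=\sum_{|\alpha|\le3}\big\langle P_\nu\psi(g_\alpha)-\psi(P_\nu g_\alpha)\big\rangle\ge0,\qquad
\Gamma=r^2\mathcal E+\eta .
\]

\emph{The error.} At $x_0$ we have
\[
\Psi_rP_\mu h-P_\nu\Psi_rh=\frac{c_0}\ell\sum_{|\alpha|\le3}\big\langle\psi(P_\mu g_\alpha)-\psi(P_\nu g_\alpha)\big\rangle-\frac{c_0}\ell\,\mathcal E .
\]
The operator $P_\nu-P_\mu$ annihilates quadratic polynomials. Expand $g_\alpha(x+y)$ to second order in $y$. For $|y|\le r$ use the integral form of the remainder and \eqref{shift}. For $|y|>r$ the remainder is at most $C|y|^2/r^2\le C(|y|/r)^q$. This gives
\[
\langle|(P_\nu-P_\mu)g_\alpha|\rangle\le Cr^{-3}N_{|\alpha|+3}+Cr^{-q}.
\]
As $A_rh=\rho_r*g_0$, the left side of (iii) at $x_0$ is at most
\begin{equation}\label{err}
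C\theta r^{-3}(N_3+N_4+N_5+N_6)+C\theta r^{-q}-\frac{c_0}\ell\,\mathcal E .
\end{equation}
We shall show that
\begin{equation}\label{78}
N_3+N_4+N_5+N_6\le C\Gamma^{7/8}.
\end{equation}
This suffices. Indeed, Young's inequality gives $C\frac\theta r\Gamma^{7/8}\le\frac{c_0}\ell\Gamma+C\ell^7(\theta/r)^8$. Dividing by $r^2$ and inserting the result in \eqref{err}, we obtain (iii). Since $N_i\le C$, in proving \eqref{78} we may assume $\Gamma\le1$.

\emph{Interpolation.} Take a smooth function $\chi$, supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,27$. Put $\chi_t=t^{-d}\chi(\cdot/t)$. Then $|g_\beta-\chi_t*g_\beta|\le C(t/r)^{28}$ for $|\beta|\le6$. Moving $k$ derivatives from $g_\beta$ to $\chi_t$ and using \eqref{shift}, we get
\begin{equation}\label{GN}
N_{i+k}\le C_1\big[(r/t)^kN_i+(t/r)^{28}\big],\qquad 0<t\le r,\ \ i\le4,\ \ k=1,2 .
\end{equation}

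\emph{Derivatives are controlled by increments.} For a unit vector $v$ we have $\iint(v\cdot(y-y'))^2\nu(dy)\nu(dy')\ge2\underline\sigma^2$. By the third moment bound there is a constant $L$ such that the region $\{|y|,|y'|\le L\}$ contributes at least $\underline\sigma^2$. Let $\pi$ be the restriction of $\nu\otimes\nu$ to this region. Then
\[
\int|v\cdot(y-y')|\,d\pi\ge\frac{\underline\sigma^2}{2L}|v|\qquad\text{for all }v\in\R^d .
\]
Let $r\ge L$ and $i\le3$, and set
\[
I_i=\sum_{|\alpha|=i}\int\big\langle|g_\alpha(\cdot+y)-g_\alpha(\cdot+y')|\big\rangle\,d\pi .
\]
Take $v=\nabla g_\alpha(x)$ above. Taylor's formula and \eqref{shift} give $N_{i+1}\le CrI_i+C_2r^{-1}N_{i+2}$. Bound $N_{i+2}$ in terms of $N_{i+1}$ by \eqref{GN} with $t=2C_1C_2$, which is allowed if $r_*$ is large. After absorbing $\frac12N_{i+1}$ we have
\begin{equation}\label{rev}
N_{i+1}\le CrI_i+C\eta .
\end{equation}

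\emph{Increments are controlled by the gain.} Fix $x$ and $\alpha$, and let $D\ge0$ be $\psi$ minus its tangent at $P_\nu g_\alpha(x)$. Then
\[
P_\nu\psi(g_\alpha)(x)-\psi(P_\nu g_\alpha(x))=\int D(g_\alpha(x+y))\,\nu(dy).
\]
Moreover, for all $t,t'$,
\[
D(t)+D(t')\ge D(t)+D(t')-2D\Big(\frac{t+t'}2\Big)\ge\frac{(t-t')^2}{4(\eta+|t|+|t'|)} .
\]
Use this with $t=g_\alpha(x+y)$ and $t'=g_\alpha(x+y')$, and integrate against $\rho_r(x_0-x)\,dx\,d\pi$. The Cauchy--Schwarz inequality and \eqref{shift} yield $I_i^2\le C\mathcal E(\eta+N_i)$.

Together with \eqref{rev}, this gives
\[
N_{i+1}^2\le C\Gamma(\Gamma+N_i),\qquad i=0,1,2,3 .
\]
Starting from $N_0\le1$, we obtain in turn
\[
N_1\le C\Gamma^{1/2},\quad N_2\le C\Gamma^{3/4},\quad N_3\le C\Gamma^{7/8},\quad N_4\le C\Gamma^{15/16}.
\]
Finally, \eqref{GN} with $i=4$ and $t=r\Gamma^{1/32}$ gives $N_5+N_6\le C\Gamma^{7/8}$. This proves \eqref{78}.
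\end{proof}

Lemma \ref{one} concerns bounded functions. To reach Lipschitz functions we apply it to the differences between successive dyadic scales. Set
\[
\eps=n^{1/q}\ell,\qquad r_j=2^j\eps,\qquad R_j=2r_j\ell,
\]
and let $J$ be the least integer with $r_J\ge\sqrt n$. Then $1\le J\le C\ell$. Let $K_j=A_{r_0}A_{r_1}\cdots A_{r_j}$, with $K_{-1}$ the identity. Denoting the convolution kernel of $K_j$ by the same letter, we have by Jensen's inequality
\begin{equation}\label{tail}
\int e^{|y|/(2r_j)}K_j(dy)\le\prod_{i\le j}\Big(\int e^{2^{i-j}|y|/2}\rho(y)\,dy\Big)^2\le\Big(\int e^{|y|/2}\rho(y)\,dy\Big)^4\le C .
\end{equation}
Put $w_j=2^{-j-1}$ for $j<J$ and $w_J=2^{-J}$, so that $\sum_jw_j=1$.

Call $\mathbf u=(u^0,\dots,u^J)$ \emph{admissible} if each $u^j$ is a bounded $1$-Lipschitz function on $\R^d$ and $|u^j-u^{j+1}|\le R_{j+1}$. If $\mathbf u$ is admissible, so is $P_\mu\mathbf u=(P_\mu u^j)_j$.

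\begin{theorem}\label{smooth}
There is a map $T$ from admissible vectors to bounded continuous functions such that
\begin{description}
\item[(a)] $|T\mathbf u-u^0|\le C\eps\ell^2$;
\item[(b)] $T\mathbf v-T\mathbf u\le2\sum_{j\le J}w_jK_j(v^j-u^j)^+$;
\item[(c)] $P_\nu T\mathbf u\le TP_\mu\mathbf u+C\eps/n$ whenever $\mu,\nu\in\mathscr M$ have the same covariance.
\end{description}
\end{theorem}

\begin{proof}
For $j<J$ let $h_j=K_{j-1}(u^j-A_{r_{j+1}}u^{j+1})$. Then
\[
K_ju^j-K_{j+1}u^{j+1}=A_{r_j}h_j,\qquad |h_j|\le R_{j+1}+Cr_{j+1}\le b_j:=C_0r_j\ell
\]
for a suitable constant $C_0$. Define
\[
T\mathbf u=\sum_{j\le J}w_jK_ju^j-\sum_{j<J}2^{-j-3}b_j\,\Psi_{r_j}(h_j/b_j).
\]

(a) By \eqref{tail} and admissibility, $|K_ju^j-u^0|\le Cr_j\ell$. Together with Lemma \ref{one}(i), this shows that each of the $J+1$ scales contributes at most $C\eps\ell$.

(b) Put $f^j=v^j-u^j$. By Lemma \ref{one}(ii), replacing $\mathbf u$ by $\mathbf v$ changes the $j$th term of the second sum by at most $2^{-j-3}(K_j|f^j|+K_{j+1}|f^{j+1}|)$. The total coefficient of $K_j|f^j|$ is at most $2^{-j-3}+2^{-j-2}\le w_j$. Hence $T\mathbf v-T\mathbf u\le\sum_jw_jK_j(f^j+|f^j|)$.

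(c) Summation by parts gives
\[
\sum_{j\le J}w_jK_ju^j=K_Ju^J+\sum_{j<J}(1-2^{-j-1})A_{r_j}h_j .
\]
The third derivatives of $K_Ju^J$ are bounded by $Cr_J^{-2}\le C/n$, so $|(P_\nu-P_\mu)K_Ju^J|\le C/n$. For $j<J$ apply Lemma \ref{one}(iii) to $h_j/b_j$ with $\theta=2^{j+3}$, and multiply by $2^{-j-3}b_j$. Summing over $j$,
\[
P_\nu T\mathbf u-TP_\mu\mathbf u\le\frac Cn+C\sum_{j<J}\big(\ell r_j^{1-q}+\ell^82^{7j}r_j^{-9}\big)
\le\frac Cn+C\ell\eps^{1-q}+C\ell^8\eps^{-9}.
\]
Since $\eps^q=n\ell^q$ and $\eps^{10}\ge n\ell^{10}$, the right side is at most $C\eps/n$.
\end{proof}

\section{Rate of Convergence in the Invariance Principle}

We compare two recursions of the form \eqref{DP}. For use in Section 6, the payoff is allowed to depend on the choices made.

Let $\Lambda_1,\dots,\Lambda_n$ be nonempty sets of labels. To each label $\lambda$ attach two laws $\mu_\lambda,\nu_\lambda\in\mathscr M$ with the same covariance. Let $f(x_{0:n};\lambda_{1:n})$ be bounded, and $1$-Lipschitz in $x_{0:n}$ for fixed labels. Define $V_n=f$ and
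\[
V_k(x_{0:k};\lambda_{1:k})=\sup_{\lambda\in\Lambda_{k+1}}\int V_{k+1}(x_{0:k},x_k+y;\lambda_{1:k},\lambda)\,\mu_\lambda(dy).
\]
Define $\widetilde V_k$ in the same way, with $\nu_\lambda$ in place of $\mu_\lambda$. All these functions are $1$-Lipschitz in $x_{0:k}$.

\begin{lemma}\label{compare}
For $n\ge2$, $|V_0(0)-\widetilde V_0(0)|\le Cn^{1/q}(\log n)^3$.
\end{lemma}

\begin{proof}
Both values are within $Cn$ of $\sup_{\lambda_{1:n}}f(0,\dots,0;\lambda_{1:n})$, so we may take $n$ large. By symmetry it is enough to bound $\widetilde V_0(0)-V_0(0)$ from above.

Given a path $s_{0:k-1}$ and labels $\lambda_{1:k}$, set
\[
u_k^j(x)=\inf\big\{V_k(x_{0:k-1},x;\lambda_{1:k}):\ |x_i-s_i|\le R_j\text{ for all }i<k\big\},
\]
with $u_0^j=V_0$. This function is $1$-Lipschitz, and
\begin{equation}\label{tube}
0\le V_k(s_{0:k-1},x;\lambda_{1:k})-u_k^j(x)\le R_j .
\end{equation}
Thus $\mathbf u_k=(u_k^j)_{j\le J}$ is admissible. It does not depend on $s_k$.

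Now fix also $s_k$ and $\lambda_{k+1}=\lambda$. Suppose that $|x-s_k|\le R_j$. For every $x_{0:k-1}$ allowed in the definition of $u_k^j$, the path $(x_{0:k-1},x)$ is allowed in the definition of $u_{k+1}^j$. Therefore
\[
V_k(x_{0:k-1},x;\lambda_{1:k})\ge\int V_{k+1}(x_{0:k-1},x,x+y;\lambda_{1:k+1})\,\mu_\lambda(dy)\ge P_{\mu_\lambda}u_{k+1}^j(x).
\]
So $u_k^j\ge P_{\mu_\lambda}u_{k+1}^j$ on the ball of radius $R_j$ about $s_k$. Both sides are $1$-Lipschitz, whence
\[
P_{\mu_\lambda}u_{k+1}^j(x)-u_k^j(x)\le2(|x-s_k|-R_j)^+\qquad\text{for all }x .
\]
By \eqref{tail},
\[
\int(|y|-R_j)^+K_j(dy)\le Cr_je^{-R_j/(2r_j)}=Cr_j/n .
\]
Parts (c) and (b) of Theorem \ref{smooth} now give
\begin{equation}\label{super}
P_{\nu_\lambda}T\mathbf u_{k+1}(s_k)\le TP_{\mu_\lambda}\mathbf u_{k+1}(s_k)+\frac{C\eps}n\le T\mathbf u_k(s_k)+\frac{C\eps\ell}n .
\end{equation}

Put $U_k(s_{0:k};\lambda_{1:k})=T\mathbf u_k(s_k)$. Since $\mathbf u_{k+1}$ does not depend on $s_{k+1}$, the left side of \eqref{super} equals
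\[
\int U_{k+1}(s_{0:k},s_k+y;\lambda_{1:k},\lambda)\,\nu_\lambda(dy).
\]
By \eqref{tube} and Theorem \ref{smooth}(a), $f\le U_n+C\eps\ell^2$ and $U_0\le V_0+C\eps\ell^2$. Backward induction with \eqref{super} yields
\[
\widetilde V_k\le U_k+C\eps\ell^2+(n-k)\frac{C\eps\ell}n .
\]
Take $k=0$ and recall that $\eps=n^{1/q}\ell$.
\end{proof}

\begin{theorem}\label{upper}
Let $(X_i)_{i\ge1}$ be i.i.d.\ random vectors in $\R^d$ satisfying \emph{(H)} for some $p\ge3$. Then for $n\ge2$,
\[
\Delta_n\le C\,n^{-\gamma}(\log n)^3,\qquad \gamma=\min\Big\{\frac12-\frac1p,\ \frac25\Big\},
\]
where $C$ depends only on $d,p,\underline\sigma,M_p$.
\end{theorem}

\begin{proof}
Let $f(x_{0:n})$ be $\sqrt n$ times the value of $F$ at the polygonal line through the points $x_k/\sqrt n$. It is $1$-Lipschitz. As labels take all pairs $(\nu,\mu)\in\Theta\times\Theta_G$ with $\Cov(\nu)=\Cov(\mu)$. Both families have the covariance set $\Sigma$, so each member of either family occurs in some pair. By \eqref{DP},
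\[
\widetilde V_0(0)=\sqrt n\,\hE[F(W_n)],\qquad V_0(0)=\sqrt n\,\EG[F(B^{(n)})].
\]
The claim follows from Lemma \ref{compare} and \eqref{interp}.
\end{proof}

\section{Optimality of the Exponent}

Throughout this section $d=1$, and $\Sigma=[\underline\sigma^2,\overline\sigma^2]$. The lower bounds pass to higher dimensions by considering functionals of one projection of the path.

\begin{remark}
For $p<10$ the exponent $\gamma=\frac12-\frac1p$ is optimal because of large summands. Let $\Theta$ contain a law with $\mu(|y|>t)\asymp t^{-p}(\log t)^{-2}$, which has a finite $p$th moment. Take
\[
F(\omega)=\min\Big\{1,\ \tfrac12\max_k\big|\omega(\tfrac kn)-\omega(\tfrac{k-1}n)\big|\Big\}.
\]
Then $\hE[F(W_n)]\ge c\,n^{1/p-1/2}(\log n)^{-2/p}$, whereas $\EG[F(B)]\le C\sqrt{\log n/n}$.
\end{remark}

The obstruction at $2/5$ has a different origin, and it is present for bounded summands.

\begin{theorem}\label{lower}
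Assume \emph{(H)} with $p\ge4$, and let $\underline\sigma<\overline\sigma$. Suppose that some $\mu_0\in\Theta$ has variance $\sigma_0^2\in\{\underline\sigma^2,\overline\sigma^2\}$ and third moment $\kappa\ne0$. Then there is $c>0$ such that
\[
\Delta_n\ge\frac{c\,n^{-2/5}}{\log n}\qquad\text{for all large }n .
\]
\end{theorem}

\begin{proof}
Let $\mu_1\in\Theta$ have the other extremal variance, and let $Z$ be standard normal. We shall construct a set of paths that the walk reaches with high probability under a suitable strategy, and that no process in \eqref{rep} is likely to approach. A large integer $A$ will be chosen below. The constants $C$ may depend on $\mu_0$ and $\mu_1$, but not on $A$ or $n$.

\emph{Parameters.} Choose $\delta\in(0,1)$ and $\tau$ with
\[
P(\overline\sigma|Z|\le1+\delta)<\tau<P(\underline\sigma|Z|\le1-\delta).
\]
Let $k_0=\lceil\log_2(2n+1)\rceil$ and $k_1=\lceil C_3\log n\rceil$, with $C_3$ a large constant. For an integer $b$ put
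\[
m=k_0k_1b,\quad M=Am^2,\quad N=AMm,\quad t_j=j(M+m),\quad \eps=\tfrac12\delta\sqrt b .
\]
Take the largest $b$ with $2A^3m^5\le n$. Then $t_N\le n$, and for large $n$
\begin{equation}\label{par}
\eps\ge c_A\frac{n^{1/10}}{\log n},\qquad \frac\eps{\sqrt m}\le\frac C{\log n},
\end{equation}
where $c_A>0$ depends on $A$.

\emph{The strategy.} In the $j$th block $(t_{j-1},t_j]$, $j\le N$, first make $M$ steps with law $\mu_0$. Call their sum $U_j$, and let $z_j=\lfloor S_{t_{j-1}+M}\rfloor$, with $z_0=0$. The remaining $m$ steps transmit the $k_0$ binary digits of $z_j+n$ modulo $2^{k_0}$. A digit $i\in\{0,1\}$ is sent by making $k_1b$ steps with law $\mu_i$. After time $t_N$ use $\mu_0$. Let $Q$ be the law of the resulting walk.

The digits can be read from any path $x_{0:n}$. Split the time reserved for a digit into $k_1$ intervals of length $b$. Count the fraction of these intervals over which the increment of $x$ has modulus at most $\sqrt b$. Read the digit of the smaller variance if the fraction exceeds $\tau$, and the other digit otherwise. Subtracting $n$ from the integer so obtained defines $z_j(x)$, which depends only on $x_{0:t_j}$. Put $z_0(x)=0$.

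By the classical CLT and Hoeffding's inequality, if $C_3$ and $n$ are large, each digit satisfies the following with $Q$-probability at least $1-n^{-2}$. If it is sent with the smaller variance, a fraction greater than $\tau$ of the increments have modulus at most $(1-\delta)\sqrt b$. If it is sent with the larger variance, a fraction less than $\tau$ have modulus at most $(1+\delta)\sqrt b$. There are at most $n$ digits, and $Q(\max_j|z_j|>n)\le C/n$ by Doob's inequality. As $2\eps=\delta\sqrt b$, with $Q$-probability at least $1-C/n$ we have
\begin{equation}\label{good1}
z_j(x)=z_j\quad\text{for all }j\le N\text{ and all paths }x\text{ with }\max_k|x_k-S_k|\le\eps .
\end{equation}

\emph{The test statistic.} Take $\varphi$ with $\varphi''(x)=\pm e^{-(x-x_*)^2}$, where the sign is $+$ if $\sigma_0=\overline\sigma$ and $-$ if $\sigma_0=\underline\sigma$. The number $E\varphi'''(\sigma_0Z)$ is nonzero for $x_*=\pm1$ and changes sign with $x_*$. Choose $x_*\in\{-1,1\}$ so that
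\[
\vartheta:=\tfrac16\kappa\,E\varphi'''(\sigma_0Z)>0 .
\]
All derivatives of $\varphi$ of positive order are bounded. Put
\[
\phi(x)=\sqrt M\,\varphi(x/\sqrt M),\qquad g(x)=E\phi\big(x+\sigma_0\sqrt{M+m}\,Z\big).
\]
For a path $x$ with $x_0=0$ and a sequence $z$ with $z_0=0$, define $H_0=0$ and
\begin{align*}
H_j&=\big(1-\tfrac1m\big)H_{j-1}+\phi'(z_j-z_{j-1})-g'(0),\\
D_j&=\phi(x_{t_j}-z_{j-1})-g(x_{t_{j-1}}-z_{j-1})+H_{j-1}(x_{t_j}-x_{t_{j-1}}),\\
Y(x,z)&=D_1+\cdots+D_N .
\end{align*}
Note that $H$ depends on $z$ alone and that $|H_j|\le Cm$.

The recursion for $H$ makes $Y$ insensitive to small changes in $x$. For $1\le j<N$,
\[
\frac{\partial Y}{\partial x_{t_j}}=\big[\phi'(x_{t_j}-z_{j-1})-\phi'(z_j-z_{j-1})\big]-\big[g'(x_{t_j}-z_j)-g'(0)\big]+\frac{H_{j-1}}m .
\]
Since $|\phi''|,|g''|\le C/\sqrt M\le C/m$, we get
\begin{equation}\label{der}
\Big|\frac{\partial Y}{\partial x_{t_j}}\Big|\le\frac Cm\big(|x_{t_j}-z_j|+|H_{j-1}|\big),\qquad
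\Big|\frac{\partial Y}{\partial x_{t_N}}\Big|\le Cm .
\end{equation}
Also, $D_j$ is a Lipschitz function of $x_{t_j}$ with constant $C+|H_{j-1}|$. Suppose that $x$ is a martingale whose steps have conditional variance at most $\overline\sigma^2$, and that $z_j$ is known at time $t_j$. Writing $\mathcal F_j$ for the information at time $t_j$, we then have
\begin{equation}\label{var}
\operatorname{Var}(D_j\mid\mathcal F_{j-1})\le CM(1+H_{j-1}^2).
\end{equation}

\emph{The statistic under $Q$.} For smooth $f$ with bounded derivatives of orders $1$ to $6$,
\begin{equation}\label{edge}
Ef(U_j/\sqrt M)=Ef(\sigma_0Z)+\frac\kappa{6\sqrt M}Ef'''(\sigma_0Z)+O(1/M).
\end{equation}
To see this, replace the summands one at a time by normal variables. Each replacement contributes $\frac16\kappa M^{-3/2}Ef'''(\zeta)+O(M^{-2})$, where $\zeta$ is the normalized sum of the other summands. The same replacement applied to $f'''$ gives $Ef'''(\zeta)=Ef'''(\sigma_0Z)+O(M^{-1/2})$.

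Let $\xi_j=S_{t_j}-z_j$, so that $E\xi_j^2\le Cm$. We have $|z_j-z_{j-1}-U_j|\le1+|\xi_{j-1}|$. By \eqref{edge} for $\varphi'$,
\[
|E\phi'(U_j)-g'(0)|\le CM^{-1/2}+Cm/M\le CM^{-1/2}.
\]
Hence
\[
\phi'(z_j-z_{j-1})-g'(0)=\big[\phi'(U_j)-E\phi'(U_j)\big]+e_j,\qquad \|e_j\|_{L^2}\le C\sqrt{m/M}\le C/\sqrt m .
\]
The terms in brackets are independent, bounded and centered. Solving the recursion for $H$ gives
\[
\|H_j\|_{L^2}\le C\sqrt m+m\cdot C/\sqrt m\le C\sqrt m .
\]
By Markov's inequality there is a constant $C_4$, independent of $A$, such that with $Q$-probability at least $0.9$
\begin{equation}\label{good2}
\sum_{j<N}\big(\xi_j^2+H_j^2\big)\le C_4Nm .
\end{equation}

The $m$ transmitting steps of a block are conditionally centered. They change the conditional expectation of $\phi$ by $O(m/\sqrt M)$, and so does replacing $M+m$ by $M$ in the definition of $g$. Thus \eqref{edge} gives
\[
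E[D_j\mid\mathcal F_{j-1}]=\frac\kappa6E\varphi'''\Big(\frac y{\sqrt M}+\sigma_0Z\Big)\Big|_{y=\xi_{j-1}}+O\Big(\frac m{\sqrt M}\Big)
\ge\vartheta-C\,\frac{m+|\xi_{j-1}|}{\sqrt M}.
\]
By \eqref{var}, the martingale part of $Y$ has $L^2$ norm at most $C\sqrt{NMm}=CN/\sqrt A$. Since also $m/\sqrt M=1/\sqrt A$, we obtain $E(\vartheta N-Y)^+\le CN/\sqrt A$. So with $Q$-probability at least $1-C/\sqrt A$,
\begin{equation}\label{good3}
Y(S,z)\ge\vartheta N/2 .
\end{equation}
Let $\mathcal A\subset\R^{n+1}$ be the set of paths starting at $0$ that satisfy \eqref{good1}, \eqref{good2} and \eqref{good3}. For $A$ and then $n$ large, $Q(\mathcal A)\ge3/4$.

\emph{The statistic under a continuous martingale.} Let $x_k=\sqrt n\int_0^{k/n}a_t^{1/2}dw_t$ with $a$ as in \eqref{rep}, and evaluate $Y$ at $(x,z(x))$. The sequence $z(x)$ is adapted. By the choice of the sign of $\varphi''$, we have $(a_t-\sigma_0^2)\phi''\le0$ everywhere. It\^o's formula, applied over one block to the heat extension of $\phi$ with variance rate $\sigma_0^2$, therefore gives
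\[
E[D_j\mid\mathcal F_{j-1}]\le0 .
\]
Let $I_j$ be the indicator of $\{\sum_{i<j}H_i^2\le C_4Nm\}$, which is $\mathcal F_{j-1}$-measurable. By \eqref{var}, the martingale $\sum_jI_j(D_j-E[D_j\mid\mathcal F_{j-1}])$ has second moment at most $CMNm=CN^2/A$. It dominates $Y$ on $\{I_N=1\}$. Hence, for $A$ large and uniformly in $a$,
\begin{equation}\label{cont}
P\big(Y(x,z(x))\ge\vartheta N/4,\ I_N=1\big)\le C/A\le1/4 .
\end{equation}

Suppose that $x$ is within distance $\eps$ of some $s\in\mathcal A$. By \eqref{good1}, $z(x)$ is the sequence $z$ of $s$. So $x$ and $s$ have the same $H$, and $I_N=1$ by \eqref{good2}. Integrate \eqref{der} along the segment from $s$ to $x$, and use \eqref{good2}, the Cauchy--Schwarz inequality and \eqref{par}. This gives
\[
|Y(x,z)-Y(s,z)|\le C\eps\Big(\frac N{\sqrt m}+m\Big)\le\frac{CN}{\log n}.
\]
By \eqref{good3}, $Y(x,z(x))\ge\vartheta N/4$ for large $n$. Thus \eqref{cont} shows that
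\[
P(\operatorname{dist}(x,\mathcal A)<\eps)\le1/4 .
\]

\emph{Conclusion.} Define the bounded $1$-Lipschitz functional
\[
F(\omega)=n^{-1/2}\Big(\eps-\operatorname{dist}\big((\sqrt n\,\omega(k/n))_{0\le k\le n},\mathcal A\big)\Big)^+ .
\]
By \eqref{strat}, $\hE[F(W_n)]\ge\frac34\eps/\sqrt n$. By \eqref{rep}, $\EG[F(B)]\le\frac14\eps/\sqrt n$. Therefore $\Delta_n\ge\eps/(2\sqrt n)$, and \eqref{par} completes the proof.
\end{proof}

\begin{corollary}
Suppose that $X_1$ satisfies the hypotheses of Theorem \ref{lower} with $p\ge10$. Then $\Delta_n=n^{-2/5+o(1)}$.
\end{corollary}

\section{Non-identically Distributed Case and Mean Uncertainty}

Lemma \ref{compare} does not require the steps to be identically distributed. Its labels also let us include a second component, normalized as in the law of large numbers. For random vectors $(X_i,Y_i)$ in $\R^d\times\R^{d'}$, let $Z_n$ be the polygonal line with $Z_n(k/n)=n^{-1}\sum_{i\le k}Y_i$.

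\begin{theorem}\label{general}
Let $(X_i,Y_i)_{i\le n}$ and $(X_i',Y_i')_{i\le n}$, $n\ge2$, be independent sequences under sublinear expectations $\hE$ and $\hE'$, respectively. Suppose that all $X_i,X_i'$ satisfy \emph{(H)}, and that all $Y_i,Y_i'$ have second moments at most $M_2$. Suppose also that for every $i$, every vector $v$ and every symmetric matrix $A$,
\begin{equation}\label{match}
\hE\big[v\cdot Y_i+\tfrac12X_i^\top AX_i\big]=\hE'\big[v\cdot Y_i'+\tfrac12X_i'^\top AX_i'\big].
\end{equation}
Then for every bounded $1$-Lipschitz functional $F$,
\[
\big|\hE[F(W_n,Z_n)]-\hE'[F(W_n',Z_n')]\big|\le Cn^{-\gamma}(\log n)^3,
\]
where $C$ depends only on $d,p,\underline\sigma,M_p,M_2$.
\end{theorem}

\begin{proof}
Let $\Theta_i$ and $\Theta_i'$ represent the $i$th pairs. To a law on $\R^d\times\R^{d'}$ associate the covariance of its first component and the mean of its second. The images of $\Theta_i$ and $\Theta_i'$ under this map are compact and convex. By \eqref{match} they have the same support function, so they coincide.

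Let $\Lambda_i$ be the set of pairs in $\Theta_i\times\Theta_i'$ with the same image. For $\lambda\in\Lambda_i$, let $\nu_\lambda$ and $\mu_\lambda$ be the first marginals of the two laws, and let $\bar y(\lambda)$ be the common mean of the second components. Define $f(x_{0:n};\lambda_{1:n})$ as $\sqrt n$ times the value of $F$ at the polygonal lines through $x_k/\sqrt n$ and $n^{-1}\sum_{i\le k}\bar y(\lambda_i)$.

Every strategy for either sequence can be viewed as a choice of labels. Under it, $\sum_{i\le k}(Y_i-\bar y(\lambda_i))$ is a martingale. By Doob's inequality, replacing each $Y_i$ by $\bar y(\lambda_i)$ changes the expectation of $F$ by at most $2\sqrt{M_2/n}$. After this replacement, the supremum over strategies equals $\widetilde V_0(0)/\sqrt n$ for the first sequence and $V_0(0)/\sqrt n$ for the second, by the argument that gave \eqref{strat}. Lemma \ref{compare} finishes the proof.
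\end{proof}

\begin{corollary}
Let $(X_i)$ be i.i.d.\ and satisfy \emph{(H)} with $p\ge4$. Let $[W_n]$ be the polygonal line through the points $n^{-1}\sum_{i\le k}X_iX_i^\top$. Then for every bounded $1$-Lipschitz functional $F$ and $n\ge2$,
\[
\big|\hE[F(W_n,[W_n])]-\EG[F(B,\langle B\rangle)]\big|\le Cn^{-\gamma}(\log n)^3 .
\]
\end{corollary}

\begin{proof}
Take $Y_i=X_iX_i^\top$, and let $(X_i',Y_i')$ be the increments of $(\sqrt nB,n\langle B\rangle)$ over $[\frac{i-1}n,\frac in]$. For a symmetric matrix $v$, both sides of \eqref{match} equal $G(A+2v)$. Apply Theorem \ref{general} and \eqref{interp}, and note that $\langle B\rangle$ is within $C/n$ of its polygonal interpolation.
\end{proof}

\begin{remark}
The scheme of Dolinsky \cite{D12} corresponds to the laws of $(a^{1/2}\xi,a)$, $a\in\Sigma$, where $\xi$ is a fixed centered vector with identity covariance and exponential moments. The same proof applies to it. For nondegenerate $\Sigma$ and bounded Lipschitz $F(B,\langle B\rangle)$, the rate $n^{-1/8}$ thus becomes $n^{-2/5}(\log n)^3$. By Theorem \ref{lower}, this exponent is exact when $d=1$, $\underline\sigma<\overline\sigma$ and $E\xi^3\ne0$.
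\end{remark}

\renewcommand{\refname}{\large References}
\end{document}
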